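# The Exact Spectrum and Decidability of Bisimilarities for Higher Dimensional Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zouari, van Glabbeek and Ziemiański defined sixteen bisimilarities on higher-dimensional automata (HDAs), ranging from ST- to hereditary history-preserving bisimilarity, and characterised each by a modal logic. We determine all inclusions between them, and which of them are decidable, in every dimension. Exactly eleven are distinct, and exactly nine in dimension two. This answers their open question negatively and corrects two of their theorems. On finite HDAs, a bisimilarity in this family is decidable if and only if it has no subsumption clause. History-preserving bisimilarity is undecidable already in dimension two.

## 1 Introduction

In a higher-dimensional automaton [9, 5], a state in which $n$ events are running is an $n$-dimensional cube. Computations are paths through such cubes, and bisimulations relate paths with the same observable trace. Zouari, van Glabbeek and Ziemiański [12] single out four operations that a bisimulation may be asked to respect besides path extension: subsumption, unsubsumption, similarity and restriction. They show that each of the sixteen resulting equivalences is captured by a fragment of one modal logic. We determine how many different equivalences these fragments define, and which of them can be checked.

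**The spectrum.** The hierarchy in [12] has at most nine members. It is conjectured there that two of them, semi-history-preserving (shp) bisimilarity and its hereditary version (hshp), coincide. We separate these by HDAs with three squares. In dimension three even history-preserving (hp) bisimilarity does not imply hshp-bisimilarity. Moreover, Theorems 5.4 and 5.5 of [12], according to which unsubsumption adds nothing to shp- or hshp-bisimilarity, hold in dimension two but fail in dimension three. The spectrum therefore has two further members.

**Decidability.** For finite safe Petri nets, hp-bisimilarity is decidable [10] and its hereditary version (hhp) is not [6]. For finite HDAs, Fahrenberg and Legay [3] stated that a version of hp-bisimilarity is decidable, by identifying it with the cell-based bisimilarity of [2]. They later found that the cell-based notion is incomparable with the hp-bisimilarity of [5]; see [4]. We show that the latter is undecidable. On HDAs the source of undecidability is subsumption, and no backtracking is needed.

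**A pebble game.** A subsumption inserts a cell into the past of a computation, and there may be several cells to choose from. We treat this choice as placing a pebble on a layered graph. Unsubsumption lifts one pebble, and restriction lifts all pebbles beyond some layer. Both the three-dimensional counterexamples and the undecidability proofs are carried out in this game.

**Contributions**

- We determine the inclusion order of the sixteen bisimilarities in every dimension (Theorem 3.2).
- For each bisimilarity and each dimension, we prove that equivalence of finite HDAs is either decidable in polynomial time or $\Pi^0_1$-complete (Theorem 3.3).
- We obtain the same two classifications for the modal logics of [12].

**Organisation of the paper.** Section 2 fixes notation, and Section 3 states the results. Section 4 gives cell-based descriptions of the decidable cases. Section 5 introduces the game. Section 6 completes the hierarchy, and Section 7 proves undecidability. Section 8 returns to the logics.

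## 2 Higher-dimensional automata and their paths

An *HDA* $\mathcal X$ is a set of cells, each with a finite list of labelled events, together with an initial cell that has no events. A cell $x$ has a lower face $\delta^0_i x$ and an upper face $\delta^1_i x$ for each of its events $i$. These carry the remaining events, and taking faces in different events commutes. Cells with $0$, $1$ and $2$ events are *vertices*, *edges* and *squares*. We say that $\mathcal X$ has *dimension $d$* if no cell has more than $d$ events.

A *path* is a sequence of cells $x_0,\dots,x_n$, beginning at the initial cell, with specified steps. Step $j$ is either an *up-step* $x_{j-1}=\delta^0_i x_j$, which starts an event, or a *down-step* $x_j=\delta^1_i x_{j-1}$, which ends one. We write $a^+$ and $a^-$ for the start and end of $a$. The *ST-trace* lists the labelled starts and ends, and records for each end the position of its start.

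Besides extension, there are four operations on paths.

- **Unsubsumption** ($\mathsf u$) at $\ell$. If step $\ell$ starts an event and step $\ell+1$ ends a different one, exchange them. The cell $x_\ell$ is replaced by an upper face of $x_{\ell-1}$.
- **Subsumption** ($\mathsf s$) at $\ell$. Pass to any path whose unsubsumption at $\ell$ is the given one.
- **Similarity** ($\mathsf e$) at $\ell$. If steps $\ell$ and $\ell+1$ are both up-steps or both down-steps, exchange them. The cell $x_\ell$ is replaced by a face of $x_{\ell+1}$ or $x_{\ell-1}$, respectively.
- **Restriction** ($\mathsf r$). Pass to a prefix.

Whether $\mathsf u$ or $\mathsf e$ applies depends only on the ST-trace, and the result is unique. A subsumption may have any number of results.

## 3 Bisimulations for higher-dimensional automata

**Definition 3.1** ([12])**.** Let $I\subseteq\{\mathsf s,\mathsf u,\mathsf e,\mathsf r\}$. An *$I$-bisimulation* between $\mathcal X$ and $\mathcal Y$ is a relation between their paths such that:

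1. the paths of length $0$ are related;
2. related paths have the same ST-trace;
3. each extension, and each operation in $I$, applied to either member of a related pair can be answered on the other member by the same operation at the same position, so that the results are related.

We write $\mathcal X\approx_I\mathcal Y$ if one exists.

We write sets of operations as words. Call $I$ *inert* if $I\subseteq\mathsf{ue}$ or $I\subseteq\mathsf{ur}$. Thus $I$ is not inert exactly when it contains $\mathsf s$ or $\mathsf{er}$.

**Theorem 3.2.**

1. *On all HDAs, and on those of dimension $d$ for any $d\ge3$, we have ${\approx_J}\subseteq{\approx_I}$ if and only if $I\subseteq J$ or $I$ is inert.*
2. *In dimension two, the only further inclusions are those in which*
$$\mathsf s\in J,\qquad \mathsf e\notin I,\qquad\text{and if }\mathsf r\in I\text{ then }J\text{ contains }\mathsf e\text{ or }\mathsf r.\tag{$*$}$$

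*All non-inclusions are witnessed by finite HDAs.*

**Theorem 3.3.** *Fix $d$. On finite HDAs of dimension $d$, the relation $\approx_I$ is $\Pi^0_1$-complete if $d\ge3$ and $\mathsf s\in I$, or if $d=2$ and $\mathsf{se}\subseteq I$. Otherwise it is decidable in polynomial time. Without a bound on the dimension, $\approx_I$ is decidable if and only if $\mathsf s\notin I$.*

The table lists the eleven equivalences with their names from [12].

| $I$ | Name | $d=2$ | Fixed $d\ge3$ |
|---|---|---|---|
| inert | ST | P | P |
| $\mathsf{er}$, $\mathsf{uer}$ | reST, ureST | P | P |
| $\mathsf s$, $\mathsf{sr}$ | shp, hshp | P | $\Pi^0_1$-complete |
| $\mathsf{su}$, $\mathsf{sur}$ | none | equal to shp, hshp | $\Pi^0_1$-complete |
| $\mathsf{se}$, $\mathsf{ser}$ | qhp, hqhp | $\Pi^0_1$-complete | $\Pi^0_1$-complete |
| $\mathsf{sue}$, $\mathsf{suer}$ | hp, hhp | $\Pi^0_1$-complete | $\Pi^0_1$-complete |

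## 4 Cell-based characterisations

A *link* is a triple $(x,y,f)$, where $x$ and $y$ are cells of $\mathcal X$ and $\mathcal Y$, and $f$ is a label-preserving bijection between their events. Links form an HDA $\mathcal Z$, whose faces are taken in corresponding events of the two components.

Two paths with the same ST-trace determine a path of $\mathcal Z$, by matching events that start at the same step. Every path of $\mathcal Z$ arises in this way, and applying an operation to both components amounts to applying it in $\mathcal Z$. We therefore regard bisimulations as sets of paths of $\mathcal Z$. It suffices to check extensions by one step.

A set $R$ of links is *forward closed* if it contains the initial link, is closed under upper faces, and has the following property: for $z\in R$, each up-step from either component of $z$ lifts to an up-step from $z$ into $R$. The last links of the paths in any bisimulation form a forward closed set.

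**Proposition 4.1.**

1. *For inert $I$, $\mathcal X\approx_I\mathcal Y$ iff a forward closed set exists.*
2. *$\mathcal X\approx_{\mathsf{uer}}\mathcal Y$ iff some forward closed set is closed under lower faces.*
3. *$\mathcal X\approx_{\mathsf{er}}\mathcal Y$ iff there is a set $M$ of pairs $(z,F)$, with $F$ a set of events of the link $z$, that contains the initial link paired with $\emptyset$ and satisfies the following for all $(z,F)\in M$:*
   - *$(\delta^1_i z,\emptyset)\in M$ for all events $i$ of $z$;*
   - *$(\delta^0_i z,F\setminus\{i\})\in M$ for all $i\in F$;*
   - *each up-step from a component of $z$ lifts to an up-step to some $z'$, starting an event $i$, with $(z',F\cup\{i\})\in M$.*

*Proof.* (1) Let $R$ be forward closed. The paths ending in $R$ form a $\mathsf{ue}$-bisimulation, since $\mathsf u$ and $\mathsf e$ keep the last link. The paths lying entirely in $R$ form a $\mathsf{ur}$-bisimulation, since $\mathsf u$ introduces only an upper face of a link on the path.

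(2) If $R$ is also closed under lower faces, the paths lying in $R$ are closed under $\mathsf e$ as well. Conversely, take a path of a $\mathsf{uer}$-bisimulation ending in $z$. The start of any event $i$ of $z$ can be moved to the last position by $\mathsf e$ and $\mathsf u$. Restriction then gives a path ending in $\delta^0_i z$.

(3) Assign to a path the pair $(z,F)$, where $z$ is its last link and $F$ consists of the events started in its final block of up-steps. The pairs assigned to the paths of an $\mathsf{er}$-bisimulation satisfy the conditions, because the start of any $i\in F$ can be moved to the last position by $\mathsf e$ alone.

Conversely, take the paths all of whose prefixes are assigned pairs in $M$. Extension and restriction are immediate. A similarity at $\ell$ changes only the pair of the prefix of length $\ell$. The new pair lies in $M$ by the first condition if down-steps are exchanged, and by the second if up-steps are exchanged. ∎

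The collapse in (1) is stated in [12]. Part (2) identifies ureST-bisimilarity with the cell-based bisimilarity of [2, 4], taken up to reordering of events.

Now assume that both HDAs have dimension two. The cells at odd positions of a path are then edges. The operations $\mathsf s$ and $\mathsf u$ only exchange a vertex and a square at an even position.

An edge $x'$ *follows* an edge $x$ if $\delta^1x=\delta^0x'$. A *filler* of $(x,x')$ is a two-step segment $x,q,x'$ whose unsubsumption is $x,\delta^1x,x'$. Suppose that the edge link $p'=(x',y')$ follows $p=(x,y)$. Any fillers of $(x,x')$ and $(y,y')$ combine into a filler of $(p,p')$. Given a set $R$ with $p'\in R$, call $(p,p')$

- *weakly safe* if both or neither of $(x,x')$ and $(y,y')$ have a filler;
- *strongly safe* if each filler of either pair lifts to a filler of $(p,p')$ whose square lies in $R$.

A forward closed set $R$ is *weak* if, for every edge link $p\in R$, each edge following a component of $p$ lifts to some $p'\in R$ with $(p,p')$ weakly safe. *Strong* sets are defined likewise.

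**Proposition 4.2.** *In dimension two:*

1. *$\mathcal X\approx_{\mathsf s}\mathcal Y$ iff a weak set exists iff $\mathcal X\approx_{\mathsf{su}}\mathcal Y$.*
2. *$\mathcal X\approx_{\mathsf{sr}}\mathcal Y$ iff a strong set exists iff $\mathcal X\approx_{\mathsf{sur}}\mathcal Y$.*
3. *If $\mathcal X\approx_{\mathsf{se}}\mathcal Y$, then a strong set exists.*

*Proof.* Let $R$ be the set of last links of an $\mathsf s$-bisimulation. Given a path ending in an edge link $p$ and an edge following one of its components, the extension clause supplies $p'$. Subsumption at the penultimate position shows that $(p,p')$ is weakly safe. If the bisimulation is closed under deleting a final down-step, the same argument shows that $(p,p')$ is strongly safe. This gives the first implications in (1) and (2).

Let $R$ be weak. Take the paths whose edge links and last link lie in $R$, and in which $(p,p')$ is weakly safe for every segment $p,\text{vertex},p'$. An up-step from a vertex that is preceded by an edge is answered using weakness. All other steps are answered using forward closure. Subsumptions can be answered by weak safety. An unsubsumption creates a segment with fillers on both sides. So these paths form an $\mathsf{su}$-bisimulation.

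Let $R$ be strong. Take the paths in $R$ for which $(p,p')$ is strongly safe whenever the path contains a segment $p,\text{vertex},p'$ or the first step of a filler of $(p,p')$. This set is closed under $\mathsf r$ and $\mathsf u$, and strong safety answers subsumptions. An up-step from an edge $x$ begins a filler of a unique pair $(x,x')$. We answer it by lifting first $x'$ and then the filler. Other steps are answered as before. So these paths form an $\mathsf{sur}$-bisimulation.

For (3), let $\mathfrak R$ be an $\mathsf{se}$-bisimulation. Let $\mathfrak R^*$ consist of the paths that extend into $\mathfrak R$ by zero or more down-steps. It is closed under deleting a final down-step, so it suffices to show that it is an $\mathsf s$-bisimulation.

Let $\pi\in\mathfrak R^*$. By extension and similarity, $\pi D\in\mathfrak R$ for every sequence $D$ of down-steps that ends all running events. Hence down-steps and subsumptions can be answered in $\mathfrak R^*$. Suppose that a component $\alpha$ of $\pi$ is extended to $\alpha c^+$. Then $|D|$ unsubsumptions turn $\alpha c^+D$ into a path $\alpha Dc^+$. Challenge $\pi D$ with the extension $\alpha Dc^+$, and then with the subsumptions leading back to $\alpha c^+D$. These leave $\pi$ intact. The result is $\pi'D\in\mathfrak R$, where $\pi'\in\mathfrak R^*$ is the required extension of $\pi$. ∎

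## 5 A pebble game on layered systems

A *layered system* $G$ consists of a finite directed multigraph of states and transitions with an initial state, a finite set $V_q$ of *points* for each state $q$, and an *adjacency* relation $E_t\subseteq V_q\times V_{q'}$ for each transition $t\colon q\to q'$. A *run* is a walk $q_0t_1q_1\cdots t_nq_n$ from the initial state. Its *layers* are $1,\dots,n-1$, and layer $k$ has the points $V_{q_k}$.

**Definition 5.1.** Let $G,G'$ have the same states, transitions and initial state, and let $J\subseteq\mathsf{ur}$. A position of the *$J$-game* is a run with at most one *pebble* on each layer. A pebble is a pair of points of that layer, one in $G$ and one in $G'$. Play begins with the empty run. Spoiler may

- prolong the run;
- choose a point of either system on a free layer, which Duplicator must complete to a pebble;
- if $\mathsf u\in J$, lift any pebble;
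- if $\mathsf r\in J$, shorten the run, discarding the pebbles on the layers that disappear.

Duplicator loses if she cannot answer, or if pebbles on consecutive layers are adjacent in exactly one of the systems. She wins if she never loses.

We turn $G$ into an HDA $\mathcal H_d(G)$ of dimension $d\in\{2,3\}$. Put $m=4-d$; each transition will be performed by $m$ events. Call positive integers $i<j$ *independent* if

- $j-i\le2$, when $d=3$;
- $i$ is even and $j-i\in\{1,3\}$, when $d=2$.

At most $d$ integers are pairwise independent.

A *status* is an eventually zero sequence $\sigma\colon\{1,2,\dots\}\to\{0,*,1\}$ in which any $i<j$ with $\sigma(i)\ne1$ and $\sigma(j)\ne0$ are independent. Let $\mathrm{lo}$ be its number of leading $1$s and $\mathrm{hi}$ its last nonzero position, or $0$ if there is none. Then $\mathrm{lo}\le\mathrm{hi}\le\mathrm{lo}+4$. The status *covers* layer $k$ if $\mathrm{lo}<mk<\mathrm{hi}$.

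A cell of $\mathcal H_d(G)$ consists of

- a status $\sigma$;
- a walk $q_at_{a+1}\cdots t_bq_b$, where $a=\lfloor\mathrm{lo}/m\rfloor$ and $b=\lceil\mathrm{hi}/m\rceil$;
- a point of $V_{q_k}$ for each covered layer $k$, with consecutive points adjacent.

Its events are the $i$ with $\sigma(i)=*$, in increasing order. Event $i$ has the label $(t_{\lceil i/m\rceil},\,i\bmod4)$. A face changes one $*$ to $0$ or $1$. This can only shrink the interval $[\mathrm{lo},\mathrm{hi}]$, and the other data are restricted accordingly. Hence faces in different events commute.

Finally, identify each cell with the one obtained by prefixing $1111$ to $\sigma$ and shifting the indices of the data by $4/m$. This respects faces and labels, and leaves finitely many cells. The initial cell has the zero status and the initial state.

**Theorem 5.2.** *For $J\subseteq\mathsf{ur}$ the following are equivalent:*

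1. *Duplicator wins the $J$-game on $G,G'$;*
2. *$\mathcal H_3(G)\approx_{\mathsf s\cup J}\mathcal H_3(G')$;*
3. *$\mathcal H_3(G)\approx_{\mathsf{se}\cup J}\mathcal H_3(G')$;*
4. *$\mathcal H_2(G)\approx_{\mathsf{se}\cup J}\mathcal H_2(G')$.*

*Proof.* A path determines a sequence of statuses starting from zero, along which $\mathrm{lo}$ and $\mathrm{hi}$ never decrease. Each state, transition or point is therefore carried by an interval of the path, and its value is constant on that interval. So a path amounts to the following data:

- a sequence of statuses;
- a run of length $\lceil\mathrm{hi}/m\rceil$, where $\mathrm{hi}$ refers to the last status;
- a point on each layer that is covered at some time, with consecutive points adjacent whenever they are covered simultaneously.

The ST-trace determines the statuses, because a newly started event lies in $(\mathrm{lo},\mathrm{lo}+4]$ and its label gives its residue modulo $4$.

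*(1) implies (3) and (4).* Relate two paths if they have the same statuses and the same run, and their points form a winning position for Duplicator. The operations act on these data as follows.

- Extension prolongs the run and adds points.
- Subsumption keeps the run and the old points, and may add points. Unsubsumption does the reverse.
- Similarity changes neither the run nor the points, since the old and new cells are both faces of a neighbouring cell.
- Restriction shortens the run and keeps exactly the points on the remaining layers. Indeed, let $\sigma$ be the last status of the prefix. If $mk<\mathrm{hi}(\sigma)$ and $k$ is covered later, then $\mathrm{lo}(\sigma)<mk$, so $\sigma$ already covers $k$.

Thus each permitted challenge is a sequence of moves in the $J$-game. Duplicator's replies preserve adjacency. Together with the new statuses and run, they define a path on the other side that answers the challenge.

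Clearly (3) implies (2).

*Each of (2) and (4) implies (1).* Associate with a position its two *standard paths*. They follow the run by the steps $1^+1^-2^+2^-\cdots(mn)^+(mn)^-$, except that $(mk)^-$ and $(mk+1)^+$ are exchanged for each pebbled layer $k$. The square so visited carries the pebbled point. No cell of a standard path covers two layers. Duplicator keeps the two standard paths related by the given bisimulation.

Prolonging the run is an extension, whose answer is determined by the trace. Placing a pebble is a subsumption, and lifting one is an unsubsumption. Shortening the run to length $n'$ is a restriction to just before $(mn'+1)^+$, followed by at most one down-step. So she can maintain the relation.

Suppose that layers $k$ and $k+1$ are pebbled. For $d=3$, the paths contain the consecutive steps $k^-(k+2)^+$. For $d=2$, they contain
$$(2k)^-(2k+1)^-(2k+2)^+(2k+3)^+,$$
and two similarities make $(2k)^-(2k+3)^+$ consecutive. In either case a subsumption of these two steps needs a cell covering both layers. That cell exists iff the two points are adjacent. Hence adjacency agrees in the two systems. ∎

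## 6 The hierarchy

Write $J\not\Rightarrow_d I$ if some finite HDAs of dimension $d$ are $J$-bisimilar but not $I$-bisimilar. The examples in [12, Theorems 5.7–5.9] give
$$\mathsf{uer}\not\Rightarrow_2\mathsf s,\qquad \mathsf{sur}\not\Rightarrow_2\mathsf{se},\qquad \mathsf{sur}\not\Rightarrow_2\mathsf{er},\qquad \mathsf{sue}\not\Rightarrow_2\mathsf{er}.\tag{6.1}$$
These examples do not depend on Theorems 5.4 and 5.5 of that paper. Our first new example refutes the conjecture that shp- and hshp-bisimilarity coincide.

**Proposition 6.1.** $\mathsf{su}\not\Rightarrow_2\mathsf{sr}$.

*Proof.* Let $Q_0$ be the square $a\parallel b$, and let $Q_1$ be the strip of two squares $a\parallel(b\cdot c)$. Form $\mathcal Y$ by gluing them along their initial $a$-edges and identifying the two vertices reached after $a$ and $b$. The common $a$-edge is followed by two parallel $b$-edges $y_0\in Q_0$ and $y_1\in Q_1$. Form $\mathcal X$ by identifying $y_0$ with $y_1$.

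The graph of the quotient map is forward closed, since neither $y_i$ is a lower face of a square. The map is bijective on vertices, and a pair of successive edges of $\mathcal Y$ has a filler iff its image has one. So the graph is weak, and $\mathcal X\approx_{\mathsf{su}}\mathcal Y$ by Proposition 4.2.

An $\mathsf{sr}$-bisimulation must relate the path $a^+a^-b^+$ ending in $y_0$ to the unique such path in $\mathcal X$. Subsume the latter through $Q_1$. The answer must pass through $Q_0$. After restriction to $a^+b^+$, the extension $b^-c^+$ is possible in $\mathcal X$ only. ∎

The next example is a variation on that of [12, Theorem 5.14].

**Proposition 6.2.** $\mathsf{ser}\not\Rightarrow_2\mathsf{uer}$.

*Proof.* Take two copies $S_0,S_1$ of $a\parallel(g\cdot b)$. In $S_1$, add a $c$-edge leaving the vertex where $g$ and $b$ have ended and $a$ has not started. Form $\mathcal X$ by gluing the copies along their initial $g$-edges. Form its quotient $\mathcal Y$ by also gluing the initial $a$-edges. In both HDAs every path lies within one copy.

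Call a trace *early* if it contains $a^+$ with no $g^-$ before it. Relate $\alpha$ and $\beta$ if they have the same early trace, or if $\beta$ is the image of $\alpha$.

Extension, $\mathsf s$ and $\mathsf e$ preserve earliness, and early paths avoid the $c$-edge. So on an early pair these operations can be answered within any copy containing the other path. A restriction that destroys earliness leaves the empty trace or $g^+$, each of which has a unique path. A related pair that is not early is empty or begins with $g^+$. Its two members lie in the same copies, and operations are simply copied. Thus $\mathcal X\approx_{\mathsf{ser}}\mathcal Y$.

Against $\mathsf{uer}$, start $a$ in the copy $S_0$ of $\mathcal X$. Then continue in $\mathcal Y$ by $g^+g^-b^+$ within $S_1$. The answer remains in $S_0$. Move $a^+$ to the end by $\mathsf e,\mathsf u,\mathsf e$ and delete it. Now $b^-c^+$ is possible in $\mathcal Y$ only. ∎

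**Proposition 6.3.** $\mathsf{ser}\not\Rightarrow_3\mathsf{su}$ *and* $\mathsf{ser}\not\Rightarrow_2\mathsf{sue}$.

*Proof.* By Theorem 5.2, it suffices to find systems on which Duplicator wins the $\mathsf r$-game and loses the $\mathsf u$-game. Take a line of three transitions. Layer 1 has the points $0,1$. Layer 2 has all subsets of $\{0,1\}$ in $G$, and all except $\{1\}$ in $G'$. Adjacency is membership.

In the $\mathsf r$-game, if layer 1 is pebbled, Duplicator can answer on layer 2 with $\emptyset$ or $\{0,1\}$. On an empty board she answers arbitrarily on layer 1, and with a set of the same size on layer 2. In the latter case she can then answer on layer 1. This suffices, since layer 1 cannot be freed without freeing layer 2.

In the $\mathsf u$-game Spoiler pebbles $1$ in $G'$ and receives an answer $i$. He pebbles $\{i\}$ in $G$, which forces the answer $\{0,1\}$. He lifts the first pebble and wins by playing $1-i$ in $G$. ∎

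This contradicts Theorems 5.4 and 5.5 of [12], which assert that ${\approx_{\mathsf s}}={\approx_{\mathsf{su}}}$ and ${\approx_{\mathsf{sr}}}={\approx_{\mathsf{sur}}}$. Their proofs assume that an unsubsumption followed by a subsumption at the same position restores the original path. This fails when several cells fit at that position.

**Proposition 6.4.** $\mathsf{sue}\not\Rightarrow_3\mathsf{sr}$.

*Proof.* We give systems on which Duplicator wins the $\mathsf u$-game and loses the $\mathsf r$-game. The maximal runs are $t_1t_2t_3t_4$ and $t_1t_2t_3't_4'$. Layers 1 and 2 have the points $\mathbb F_2^2$, with equality as adjacency.

After $t_3$, layer 3 has the points $\mathbb F_2$, and $(i,j)$ is adjacent to $i$. After $t_3'$, it has a single point, adjacent to the *marked* points. Here $(i,j)$ is marked in $G$ if $i=1$, and in $G'$ if $j=1$.

In the $\mathsf u$-game, only layer 1 is available until the branch is chosen, and Duplicator preserves marks there. On either branch, the current pebble extends to an isomorphism of the layered graphs. On the first she uses a translation of $\mathbb F_2^2$, and on the second a mark-preserving bijection. She follows this isomorphism from then on.

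In the $\mathsf r$-game Spoiler takes the first branch and pebbles $1$ on layer 3 of $G$, receiving $i$. He pebbles $(i,0)$ in $G'$ on layer 2 and then on layer 1. Both answers must be the same point $(1,j)$. The pebble on layer 1 is now marked in $G$ only. He shortens the run to $t_1t_2$, takes the other branch, and wins by following adjacent points of $G$ to layer 3. ∎

*Proof of Theorem 3.2.* The inclusions follow from Propositions 4.1(1) and 4.2. For the converse, let $I$ be non-inert and $x\in I\setminus J$. In dimension at least three, the following table covers all cases.

| $x$ | $J$ is contained in | $I$ contains | Separated by |
|---|---|---|---|
| $\mathsf s$ | $\mathsf{uer}$ | $\mathsf s$ | (6.1) |
| $\mathsf u$ | $\mathsf{ser}$ | $\mathsf{su}$ or $\mathsf{uer}$ | Propositions 6.3, 6.2 |
| $\mathsf e$ | $\mathsf{sur}$ | $\mathsf{se}$ or $\mathsf{er}$ | (6.1) |
| $\mathsf r$ | $\mathsf{sue}$ | $\mathsf{sr}$ or $\mathsf{er}$ | Proposition 6.4, (6.1) |

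In dimension two, assume also that $(*)$ fails. The rows for $\mathsf s$ and $\mathsf e$ still apply, so suppose that neither belongs to $I\setminus J$.

If $\mathsf e\notin I$, then $\mathsf s\in I\cap J$. The failure of $(*)$ gives $\mathsf{sr}\subseteq I$ and $J\subseteq\mathsf{su}$, and Proposition 6.1 applies. If $\mathsf e\in I$ and $x=\mathsf r$, use (6.1). If $\mathsf e\in I$ and $x=\mathsf u$, then $I$ contains $\mathsf{sue}$ or $\mathsf{uer}$, and Proposition 6.3 or 6.2 applies. ∎

## 7 Undecidability

We show that all four games are undecidable. One reduction treats the games without $\mathsf u$, and another treats those with it.

### 7.1 Questions and answers

We use a version of the parity construction of Cai, Fürer and Immerman [1]. A *scheme* on a finite graph of states and transitions assigns to each state a finite set of *questions*. Each question $c$ has a nonempty finite affine space $A_c$ over $\mathbb F_2$ of *answers*. Along each transition, certain pairs $(c,c')$ are *coupled*. Each coupled pair has a *constraint*, which is a nonempty affine subspace of $A_c\times A_{c'}$.

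To make questions recognisable, we attach paths of different lengths to them. Let $N$ bound the number of questions at a state, and give these questions distinct numbers $\nu(c)\in\{0,\dots,N-1\}$. Add to each state further questions $0,\dots,N-1,\infty$, called *markers*, with one answer each. Along every transition couple the pairs $(c,\nu(c))$, $(c,\infty)$, $(\infty,\infty)$ and $(j,j-1)$ for $0<j<N$, with vacuous constraints.

The layered system $G^1$ has the points $(c,b)$ with $b\in A_c$. Two points are adjacent if their questions are coupled and their answers satisfy the constraint. The system $G^0$ is defined likewise, with every affine space replaced by its vector space of translations.

**Lemma 7.1.** *Consider a game on $G^0,G^1$.*

1. *Duplicator wins if she can answer the question of each point played so that the constraints between pebbles on consecutive layers always hold.*
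2. *Suppose that Spoiler plays $(c,0)$ in $G^0$, where $c$ is not a marker, and that the next $N+1$ layers are free. Then he wins unless the reply has the question $c$.*

*Proof.* (1) Having chosen the answer $b$, she pairs $(c,x)$ with $(c,x+b)$. Translation by a pair that satisfies a constraint maps the translation space of that constraint onto the constraint. So adjacency is preserved.

(2) From marker $j<N$ one can make exactly $j$ steps along adjacencies. From every other point one can continue as far as the run permits. Whenever these numbers differ within a pebble, Spoiler wins in at most $N$ steps by following the longer path. This deals with a reply by a marker $j<N$. After any other wrong reply he plays marker $\nu(c)$ in $G^0$ on the next layer. Duplicator cannot answer with that marker, so the numbers then differ. ∎

Spoiler will always play points $(c,0)$ of $G^0$, and we say that he *asks* $c$. Such points are adjacent whenever their questions are coupled. So Duplicator must satisfy the constraints.

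### 7.2 Games without unsubsumption

**Proposition 7.2.** *From an instance of Post's correspondence problem one can compute a scheme such that Spoiler wins the $\emptyset$-game if the instance has a solution, and Duplicator wins the $\mathsf r$-game otherwise.*

*Proof.* Let the instance consist of pairs $(g^1_j,g^2_j)$ of nonempty words over $\Delta$. After replacing each letter $x$ by $x\hat x$, with $\hat x$ new, we may assume that no concatenation of these words has two equal consecutive letters. Such concatenations are reduced words of the group $F=\langle\Delta\mid x^2=1\text{ for }x\in\Delta\rangle$.

Let $K$ be the disjoint union of two copies of $\Delta$. Let $U$ consist of the words formed by $g^1_j$ in the first copy followed by $g^2_j$ in the second. Let $V$ consist of the words formed by a letter in the first copy followed by the same letter in the second. Put $L=U^+V^+$.

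The projections of $w\in L$ to the copies $\theta=1,2$ have the form $g^\theta_{j_1}\cdots g^\theta_{j_k}v$, with a common suffix $v$. If the instance has a solution, then for some $w\in L$ both projections are palindromes of even length. If it has none, then for no $w\in L$ are both projections trivial in $F$.

*The scheme.* A complete run spells a word $c_1\cdots c_n\in L$. It has *blocks* $0,\dots,n+1$ of five layers each, followed by one last transition. Let $p^\theta_i\in F$ be the value of the $\theta$-projection of $c_1\cdots c_i$.

We describe questions as sets of Boolean variables, taken from $X^\theta_p$ for $p\in F$ and $Y_c$ for $c\in K$. An answer is an assignment satisfying the indicated equation, if there is one.

- Block $0$ has the *start* question $\{X^1_1,X^2_1\}$, with sum $0$.
- Block $n+1$ has the *stop* question $\{X^1_{p^1_n},X^2_{p^2_n}\}$, with sum $1$.
- Block $i$, for $1\le i\le n$, has the *global* question $\{Y_c:c\in K\}$ and one *$\theta$-question* for each $\theta$. If $c_i$ lies in copy $\theta$, the latter is the *triple* $\{X^\theta_{p^\theta_{i-1}},X^\theta_{p^\theta_i},Y_{c_i}\}$, with sum $0$. Otherwise it is $\{X^\theta_{p^\theta_i}\}$.

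Within a block, each question is coupled only with itself, and the answers must be equal. Between blocks $i$ and $i+1$ all pairs are coupled. Their answers must agree on those of the variables $X^\theta_{p^\theta_i}$ and $Y_c$ that both questions contain.

The answer spaces and constraints depend only on the current letters; the group elements serve only as names. So the scheme is carried by a finite graph obtained from an automaton for $L$. Here $N=3$.

*Suppose that there is no solution.* Regard markers as empty sets of variables. Duplicator maintains this invariant: two pebbles with no pebble between them agree on all common variables. It implies the constraints. It survives shortening the run, since the names on a layer depend only on the run up to that layer.

Suppose that a question $C$ is placed on a free layer. Its nearest pebbled neighbours prescribe values for some of its variables, consistently by the invariant. If one of them has the same question, she copies its answer. Otherwise it suffices to show that, when $C$ has an equation, some variable of $C$ is not prescribed.

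Any two variables of a triple determine the triple. No question of another kind contains two of them. So each neighbour prescribes at most one of the three variables.

If $C$ is the start or stop question, its outer neighbour, if present, lies in the same block and is a marker. Only the start and stop questions contain $X$-variables of both copies. They are different sets, because $(p^1_n,p^2_n)\ne(1,1)$. So the inner neighbour prescribes at most one of the two variables.

*Suppose that there is a solution.* Spoiler chooses a complete run for which both projections are even palindromes. He asks questions on the first layers of blocks, so Lemma 7.1(2) applies.

If the answers in two consecutive blocks violate the constraint between those blocks, he wins by repeating his question on the other four layers of the earlier block. Indeed, Duplicator's replies must form a chain of adjacent points reaching her point in the next block. Markers lead only to markers, so this chain must repeat her first answer.

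He first asks the start and stop questions. They have the same variables and opposite sums, so their answers differ on $X^\theta_1$ for some $\theta$. Fix this $\theta$ and omit it from the notation. Starting with $(i,j)=(0,n+1)$, he maintains pebbled blocks $i<j$ such that

- no block between them is pebbled;
- the projection of $c_{i+1}\cdots c_{j-1}$ is an even palindrome;
- their answers differ on $X_{p_i}=X_{p_{j-1}}$.

If $j=i+1$, a constraint is violated. Otherwise, if $c_{i+1}$ or $c_{j-1}$ is outside copy $\theta$, he asks the $\theta$-question in that block. The value must be copied, and the interval shrinks.

In the remaining case, $i+1<j-1$ and both letters equal some $c$. The $\theta$-questions of these two blocks are the same triple, and he asks both. Their answers must differ on $X_{p_i}$. If they agree on $Y_c$, they differ on $X_{p_{i+1}}=X_{p_{j-2}}$, and he continues with $(i+1,j-1)$. If they differ on $Y_c$, he asks the global question in all blocks between them. Then two consecutive blocks disagree on $Y_c$, and he wins. ∎

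### 7.3 Games with unsubsumption

Consider an alphabet $\Delta$ with a blank $\#$, two distinct letters $a_0,a_1$, and finitely many rules $ab\leftrightarrow cd$. Let $\equiv$ be the equivalence generated by the rules on infinite words that are eventually blank.

Deciding whether $a_0\#^\omega\equiv a_1\#^\omega$ is $\Sigma^0_1$-hard. Indeed, by introducing generators for prefixes, the word problem for finitely presented semigroups [8] reduces to equality of two generators under relations of the form $ab=c$. One then takes the rules $ab\leftrightarrow c\#$, together with $a\#\leftrightarrow\#a$ for every letter $a$.

Following an idea of Wrochna [11], we simulate rules by changing one symbol at a time. The *symbols* are $\vdash$, $\bot$, the letters $a$, their *primed* copies $a',a''$, and new symbols $L_1,L_2,L_3,R_1,R_2,R_3$ for each rule $ab\leftrightarrow cd$. For that rule put $L_0=a$, $R_0=b$, $L_4=c$ and $R_4=d$. The *allowed pairs* are:

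- $ST$, where $S$ is $\vdash$, a letter or some $R_j$, and $T$ is a letter, a primed letter or some $L_j$;
- for each rule, the *staircase* $L_1R_0,\ L_1R_1,\ L_2R_1,\ L_2R_2,\ L_3R_2,\ L_3R_3,\ L_4R_3$;
- $a'\#''$, $a''\#''$ and $a''\bot$, for each letter $a$.

Let $\sim$ be the symmetric, non-transitive relation given by
$$L_j\sim L_{j+1},\quad R_j\sim R_{j+1}\quad(0\le j\le3),\qquad a\sim a',\quad a'\sim a'',\quad \#''\sim\bot.$$
The *tail symbols* are $\#'$, $\#''$ and $\bot$. A primed letter can be followed only by a tail symbol, and nothing can follow $\bot$.

A *track* is a word $S_0\cdots S_n$ that begins with $\vdash$, ends in a tail symbol, and has only allowed consecutive pairs. Its *meaning* is obtained as follows. Delete $\vdash$, erase primes, read $\bot$ as $\#$, and append $\#^\omega$. For each rule, read $L_1$ as $a$, $L_3$ as $c$, $R_1$ as $b$, and $R_2,R_3$ as $d$. Read $L_2$ as $a$ before $R_1$, and as $c$ before $R_2$. Every staircase pair then means $ab$ or $cd$.

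**Lemma 7.3.** *If tracks $S_0\cdots S_n$ and $T_0\cdots T_n$ satisfy $S_i=T_i$ or $S_i\sim T_i$ for all $i<n$, then their meanings are equivalent.*

*Proof.* The meanings can differ only where one track has $L_2$, or where one has $R_1$ and the other $R_2$. In the first case, both tracks have one of $L_1,L_2,L_3$, for the same rule, at that position. In the second case this holds at the preceding position. So all differences lie in disjoint two-symbol segments where both tracks have staircase pairs of one rule. ∎

*The scheme.* A *patch* at *site* $i\ge1$ is a pair $(A,B)$ of sets of symbols such that all pairs in $A\times B$ are allowed, and each of $A,B$ is a singleton or a pair related by $\sim$. Its *nodes* are $(i-1,S)$ for $S\in A$ and $(i,T)$ for $T\in B$. All nodes $(i,\bot)$ are identified to a single *sink*. The node $(0,\vdash)$ is the *source*.

There is one run of each length. The questions on layer $k$ are the patches at sites $k-1$ and $k$. An answer is a function from the nodes of the patch to $\mathbb F_2$, taken modulo constants. For a patch with two nodes, this is one bit.

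All patches on consecutive layers are coupled. Their answers must agree, modulo constants, on their common nodes. There is one further constraint for each $\tau\in\{0,1\}$. Let $P_\tau$ consist of $(\{\vdash\},\{a_\tau''\})$ at site and layer 1, and $(\{a_\tau''\},\{\bot\})$ at site and layer 2. The two answers of $P_\tau$ must have sum $\tau$.

From layer 2 onwards this description is invariant under shifts, so three states suffice.

Let $P$ be the collection of patches on the board. It is *connected* if the source and the sink are joined by a sequence of its patches in which consecutive ones share a node. In that case let $n(P)$ be the least $n$ for which the patches at sites $\le n$ suffice.

A shortest joining sequence among these patches meets the sink only in its last patch. It therefore visits each of the sites $1,\dots,n$. All patches at these sites lie on layers $1,\dots,n+1$. Consequently:

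> At most one of the sites $1,\dots,n(P)$ has two patches, and all the others have exactly one.

A *stem* of $P$ is a word $S_0\cdots S_{n(P)}$ with $S_0={\vdash}$ such that each site $i\le n(P)$ has a patch $(A,B)$ in $P$ with $S_{i-1}\in A$ and $S_i\in B$. Choose one such patch at each site, and call these the *carriers* of the stem.

**Lemma 7.4.** *Let $P'\subseteq P$ be connected.*

1. *All stems of $P$ are tracks, and their meanings are equivalent.*
2. *$P'$ has a stem iff $P$ has one, and the meanings of their stems are equivalent.*

*Proof.* (1) Fix a stem. The last patch of a shortest joining sequence within the sites $\le n(P)$ has the form $(\{a''\},B)$, where $B\subseteq\{\#'',\bot\}$. Let $i$ be its site. If it is a carrier, then $S_i$ is a tail symbol.

Otherwise it is the only non-carrier at these sites. It does not contain the source, so it shares a node other than the sink with a carrier. If that node is $(i,\#'')$, then $S_i$ is equal or $\sim$-related to $\#''$. If it is $(i-1,a'')$, then $S_{i-1}$ is equal or $\sim$-related to $a''$ and has a successor, so it is primed. In both cases $S_i$ is again a tail symbol. Thus the stem ends in a tail symbol and is a track.

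For $0<i<n(P)$, one of the sites $i,i+1$ has a single patch. The $i$-th symbols of any two stems lie in the same side of that patch. Lemma 7.3 applies.

(2) We have $n(P)\le n(P')$, so a stem of $P'$ truncates to a stem of $P$. By (1), only tail symbols are removed, and the meaning is unchanged.

Conversely, let $P$ have a stem and put $n=n(P')$. If $P'$ has just one patch at each site $\le n$, then consecutive ones share a node other than the sink, and these nodes give a stem. Otherwise the patches of $P'$ at these sites fill layers $1,\dots,n+1$. Then $P$ has no further patches at these sites. Hence $n(P)=n$, and its stem is a stem of $P'$. ∎

**Proposition 7.5.** *If $a_0\#^\omega\equiv a_1\#^\omega$, then Spoiler wins the $\mathsf u$-game for this scheme. Otherwise Duplicator wins the $\mathsf{ur}$-game.*

*Proof.* Suppose that the words are inequivalent. For connected $P$, put $\varepsilon(P)=1$ if $P$ has a stem whose meaning is equivalent to $a_1\#^\omega$, and $\varepsilon(P)=0$ otherwise. By Lemma 7.4, $\varepsilon(P')=\varepsilon(P)$ for connected $P'\subseteq P$. Also $\varepsilon(P_\tau)=\tau$.

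Duplicator maintains a function $\varphi$ from all nodes to $\mathbb F_2$ that induces all current answers and satisfies
$$\varphi(\text{source})+\varphi(\text{sink})=\varepsilon(P)\quad\text{whenever the board }P\text{ is connected}.$$
This implies all constraints. It is preserved when patches are removed, and she answers new patches according to $\varphi$.

Only one case requires a change of $\varphi$: a new patch turns a disconnected board into a connected one. She then first adds a suitable constant to $\varphi$ on the old component of the source. This leaves the old answers unchanged and establishes the equation.

Now suppose that the words are equivalent. Then ${\vdash}a_0''\bot$ can be transformed into ${\vdash}a_1''\bot$, through tracks ending in $\bot$, by two kinds of change:

1. replacing an inner symbol by a $\sim$-related one;
2. inserting or deleting $\#''$ just before $\bot$.

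Indeed, repeating
$$a''\bot\to a''\#''\bot\to a'\#''\bot\to a\#''\bot$$
produces ${\vdash}a_0\#^k\#''\bot$ for any $k$. The staircases apply the rules. The reverse of the first procedure then gives ${\vdash}a_1''\bot$.

Spoiler takes a sufficiently long run. If Duplicator ever replies with a wrong question, he lifts all other pebbles and uses Lemma 7.1(2). He represents the current track $S_0\cdots S_n$ by the patches $(\{S_{i-1}\},\{S_i\})$ at site and layer $i$. He maintains that their answers have sum $0$. This holds initially, by the constraint for $P_0$.

He can exchange the patch at site $i$ for any other patch at that site, forcing agreement on their common nodes and keeping all other answers. To do so, he moves the patches at sites $n,n-1,\dots,i$ up by one layer, each time asking the copy before lifting the original. He asks the new patch on layer $i$ and lifts the old one. He then moves the others back in the same way.

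To replace $S_i$ by $T$, he enlarges the patches at sites $i$ and $i+1$ to
$$(\{S_{i-1}\},\{S_i,T\})\quad\text{and}\quad(\{S_i,T\},\{S_{i+1}\}).$$
Their answers agree on the difference between the nodes $(i,S_i)$ and $(i,T)$. So the sum through $T$ equals the sum through $S_i$. He then shrinks both patches to those of the new track.

To pass between endings $a''\bot$ and $a''\#''\bot$, he uses in the same way the patch $(\{a''\},\{\#'',\bot\})$ together with $(\{\#''\},\{\bot\})$ at the next site. These also share two nodes, so the sum is again preserved.

He finally reaches $P_1$ with sum $0$, which violates its constraint. ∎

*Proof of Theorem 3.3.* Post's correspondence problem is $\Sigma^0_1$-hard [7]. By Propositions 7.2 and 7.5, deciding whether Duplicator wins the $J$-game is therefore $\Pi^0_1$-hard for each $J\subseteq\mathsf{ur}$. Theorem 5.2 gives the stated lower bounds.

With extensions restricted to one step, a pair of paths in finite HDAs has finitely many challenges and replies, all computable. By König's lemma, non-bisimilarity is witnessed by a finite strategy tree. Hence $\approx_I$ is in $\Pi^0_1$.

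The remaining cases are covered by Propositions 4.1 and 4.2. In dimension at most one, the operations $\mathsf s,\mathsf u,\mathsf e$ never apply, so all sixteen relations equal $\approx_\emptyset$. In each characterisation, apart from containing the initial element, the required set must satisfy a monotone condition at each of its members. The greatest such set is found by repeatedly deleting members that violate the condition. There are at most $|\mathcal X|\,|\mathcal Y|\,d!\,2^d$ candidates. So the procedure always terminates, and it takes polynomial time for fixed $d$. ∎

## 8 Modal characterisations

The logic $\mathcal L_I$ of [12] has negation, arbitrary conjunctions, an atom $\Lambda(w)$ for each ST-trace $w$, a modality $\langle\hookrightarrow\rangle$ for extension, and modalities for the operations in $I$. By [12, Theorem 6.7 and Section 7], two HDAs satisfy the same $\mathcal L_I$-formulas iff they are $I$-bisimilar. Theorems 3.2 and 3.3 therefore give the following.

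**Corollary 8.1.** *The sixteen logics $\mathcal L_I$ have exactly eleven different distinguishing powers, ordered as in Theorem 3.2, and exactly nine in dimension two. Logical equivalence of finite HDAs is decidable precisely for the fragments without the subsumption modalities $\langle\sqsubseteq^\ell\rangle$.*

**Example 8.2.** Write $\langle\hookleftarrow\rangle$ for the restriction modality. The HDAs of Proposition 6.1 satisfy the same $\mathcal L_{\mathsf{su}}$-formulas. However, the $\mathcal L_{\mathsf{sr}}$-formula
$$\langle\hookrightarrow\rangle\Big(\Lambda(a^+a^-b^+)\wedge\neg\langle\sqsubseteq^2\rangle\langle\hookleftarrow\rangle\big(\Lambda(a^+b^+)\wedge\langle\hookrightarrow\rangle\Lambda(a^+b^+b^-c^+)\big)\Big)$$
holds in $\mathcal Y$, as witnessed by the path ending in $y_0$, and fails in $\mathcal X$.
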